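# Bose-glass ground state of a one-dimensional Bose gas with long-range correlated disorder at all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish the ground-state phase of a one-dimensional Bose gas whose backscattering disorder is Gaussian, with correlations falling off as $1/|x|^{1+\sigma}$. The functional renormalization group predicts a superfluid when the Luttinger parameter $K$ exceeds $3/2-\sigma/2$, and an incompressible Mott glass at smaller $K$ when $\sigma<3-\pi^2/3$. For the bosonized Hamiltonian with a lattice cutoff, we prove that neither phase exists. For all $-1<\sigma\le0$, all $K>0$ and any nonzero strength of the long-range disorder, the system is a Bose glass. Its equation of state is infinitely differentiable, its compressibility is strictly positive, and its superfluid stiffness decays faster than any power of the system size. At $K=1$ we also bound the compressibility from below directly in the continuum.

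***Introduction.*** Short-range disorder drives one-dimensional bosons from a superfluid to a Bose glass, that is, a compressible insulator [1,2]. An incompressible but gapless insulator, the Mott glass, has also been proposed [3], although its existence with short-range interactions has been disputed [4]. Dupuis and Fedorenko [5] argued that long-range correlated disorder stabilizes such a phase for $\sigma<\sigma_c=3-\pi^2/3$, and moves the superfluid transition to $K_c=3/2-\sigma/2$. Their functional renormalization group (FRG) relies on a truncated cumulant expansion and ceases to apply for $\sigma\le-1/2$. To our knowledge, no controlled treatment of the interacting model in the range $-1<\sigma\le0$ has appeared since.

In this Letter we determine the phase throughout this range, without replicas or truncation. The outcome differs from the FRG prediction, as the table shows.

| Parameters | FRG [5] | This work |
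|---|---|---|
| $K>K_c$, $-1<\sigma\le0$ | superfluid | Bose glass |
| $K<K_c$, $\sigma_c<\sigma\le0$ | Bose glass | Bose glass |
| $K<K_c$, $-1/2<\sigma<\sigma_c$ | Mott glass | Bose glass |
| $K<K_c$, $-1<\sigma\le-1/2$ | Mott glass (conjectured) | Bose glass |

The mechanism involves rare Mott-insulating segments. A segment of length $\ell$ decouples its two sides up to an error $e^{-\ell}$, while its probability is $e^{-o(\ell)}$. Such segments destroy superfluidity. In pairs, they also enclose quantum dots that accept particles at arbitrarily low energy.

Several ingredients have precedents. Weak links underlie the strong-disorder scenarios of Refs. [6,7]. The enhancement of rare regions by long-range correlations is known for the contact process [8] and for Gaussian persistence [9]. Screening by a gapped region has been proved for spin systems with bounded interactions [10]. Our interactions are unbounded, and we adapt instead the cluster-swapping idea of Ref. [11]. Transferring energy derivatives to the disorder distribution is a device from the theory of the one-particle density of states [12,13].

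***Model and main result.*** We start from the Hamiltonian of Ref. [5], with a chemical potential $\mu$ measured from its value at the reference density,

$$
\hat H=\int dx\Big\{\frac v{2\pi}\Big[\frac{(\partial_x\hat\varphi)^2}{K}+K(\partial_x\hat\theta)^2\Big]+\frac\mu\pi\partial_x\hat\varphi+(\rho_2\xi^*e^{2i\hat\varphi}+{\rm H.c.})\Big\}. \tag{1}
$$

As in Ref. [5], forward scattering is not included. We introduce an arbitrary lattice spacing $a$, set $\phi_j=-2\varphi(ja)$, and measure energies in units of $v/4\pi Ka$. After rescaling the disorder,

$$
H=\sum_j\Big[-\frac{g^2}2\partial_{\phi_j}^2-{\rm Re}(\xi_j^*e^{i\phi_j})\Big]+\sum_jU_j(u_j),\qquad U_j(u)=\frac{u^2}2-Q_ju, \tag{2}
$$

where $g=4\pi K$ and $Q_j=Q=2Ka\mu/v$. The $\phi_j$ are angles, and the bond variables $u_j$ are real numbers equal to $\phi_{j+1}-\phi_j$ modulo $2\pi$. The excess particle number is $N=\sum_ju_j/2\pi$. We also allow nonuniform $Q_j$, with $|Q_j|\le Q_*$ for an arbitrary fixed $Q_*\in[2\pi/3,\pi)$.

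An end of the chain is either *open* (free) or *closed* (bonded to an extra site frozen at $\phi=0$). We denote the ground-state energy by $E$; it is concave in $Q$. On a ring, or with two closed ends, $N$ is a conserved integer. In that case $E=\min_NE_N$, with $E_N(Q)=E_N(0)-2\pi QN$.

The $\xi_j$ are centered complex Gaussian variables with $\overline{\xi_j\xi_k}=0$ and covariance $\mathcal C_{jk}=\overline{\xi_j\xi_k^*}=\int_{-\pi}^{\pi}\frac{dq}{2\pi}S(q)e^{iq(j-k)}$. We assume only that

$$
0<s_0\le S(q)\le C|q|^{-\nu}\quad(0<\nu<1),\qquad \lim_{q\to0}S(q)=\infty. \tag{3}
$$

This covers $S=D_{\rm SR}+D_{\rm LR}f(q)$ for any $D_{\rm SR}\ge0$ and $D_{\rm LR}>0$, with $f=|q|^\sigma$ if $-1<\sigma<0$ and $f=\ln(2\pi/|q|)$ if $\sigma=0$. Throughout, $C$ and $c$ are positive constants that do not depend on any length.

Our result is the following. *For every $K>0$ and $|Q|<\pi$, including the case $Q=0$ of Ref. [5]:*

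*(i) On a ring of $L$ sites with a phase twist $\Phi$, almost surely $0\le E(\Phi)-E(0)\le L^{-A}$ for all $\Phi$, for every $A$ and all large enough $L$. If $\sigma<0$, the bound improves to $\exp[-(\ln L)^\gamma]$ for any $1<\gamma<1/(1+\sigma)$.*

*(ii) The energy per site of the open chain, $e(Q)=\lim_{L\to\infty}\overline E/L$, is infinitely differentiable. The density response $\chi_{ij}=-\lim_{L\to\infty}\partial_{Q_i}\partial_{Q_j}\overline E$ decays faster than any power of $|i-j|$, and $\sum_j\chi_{ij}=-e''(Q)$.*

*(iii) The compressibility $\kappa=-(K/\pi v)\,e''(Q)$ is strictly positive.*

By (ii), $\kappa$ is the same whether it is defined thermodynamically or from the static response at $q\to0$.

***Mott barriers and absence of superfluidity.*** A *barrier* is an interval $B$ of $\ell\ge3$ sites on which

$$
|\xi_j|\ge m,\qquad|\arg\xi_j|\le\delta/2. \tag{4}
$$

The constants $m$ and $\delta$ depend only on $K$ and $Q_*$. In Sec. I of the Supplemental Material (SM) we choose them so that three properties hold for every realization of the disorder.

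First, a barrier decouples its surroundings. Let $\mathsf L,\mathsf L'$ be any two continuations of the chain to the left of $B$, boundary conditions included, and let $\mathsf R,\mathsf R'$ be two continuations to the right. Then

$$
\big|E(\mathsf LB\mathsf R)+E(\mathsf L'B\mathsf R')-E(\mathsf LB\mathsf R')-E(\mathsf L'B\mathsf R)\big|\le e^{-\ell}. \tag{5}
$$

The continuations may be gapless.

Second, a barrier is *neutral*: with two closed ends, its ground state has $N=0$ for all admissible $Q_j$.

Third, any ring that contains the barrier satisfies

$$
0\le E(\Phi)-E(0)\le e^{-\ell}. \tag{6}
$$

Barriers are abundant. In SM Sec. II we show that, for large $\ell$, the probability that $L$ consecutive sites contain no barrier of length $\ell$ obeys

$$
P_0\le\exp(-ne^{-C\lambda_\ell})+\exp(-cnL^{-\nu}),\qquad n=\lfloor L/\ell\rfloor. \tag{7}
$$

Here $\lambda_\ell=o(\ell)$ in general, and $\lambda_\ell\le C\ell^{1+\sigma}\ln\ell$ when $\sigma<0$.

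Take $\ell=\lceil A\ln L\rceil$, or $\ell=\lceil(\ln L)^\gamma\rceil$ when $\sigma<0$. In both cases $\lambda_\ell=o(\ln L)$, so $P_0\le e^{-L^c}$ for large $L$. Equation (6) and the Borel–Cantelli lemma then give (i). In particular, the stiffness $\rho_s\propto L[E(\Phi)-E(0)]/\Phi^2$ at any fixed twist vanishes as $L\to\infty$, however large $K$ is.

***Smoothness of the equation of state.*** The substitution $\phi_j\to\phi_j+\alpha_j$, with $\beta_j=\alpha_{j+1}-\alpha_j$, gives the identity

$$
E(\xi_j,Q_j)=E(\xi_je^{-i\alpha_j},Q_j-\beta_j)+\sum_j(\beta_j^2/2-Q_j\beta_j). \tag{8}
$$

It holds for open ends. It also holds for closed ends if $\alpha\in2\pi\mathbb Z$ on the frozen sites.

Let $E[i,j]$ be the energy of the open chain $J=[i,j]$, with $E=0$ for an empty chain, and define

$$
c_J=\overline{E[i,j]-E[i+1,j]-E[i,j-1]+E[i+1,j-1]}. \tag{9}
$$

Telescoping gives $\overline{E(I)}=\sum_{J\subset I}c_J$, where the sum runs over subintervals. We bound $c_J$ in two ways, writing $n=|J|$.

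If the interior of $J$ contains a barrier of length $\lceil A\ln n\rceil$, Eq. (5) bounds the quantity averaged in (9) by $n^{-A}$. Otherwise we use $|E|\le Cn+\sum_j|\xi_j|$ (SM Sec. I A), together with (7) and the Cauchy–Schwarz inequality. Hence, uniformly in the $Q_j$,

$$
|c_J|\le C_An^{-A}\qquad\text{for every }A. \tag{10}
$$

Next we choose $\beta_j=Q_j$ in (8). Apart from the term $-\sum_jQ_j^2/2$, the dependence of $\overline{E(J)}$ on the $Q_j$ then lies entirely in the Gaussian weight

$$
\exp\Big[-\sum_{j,k\in J}\xi_j^*(\mathcal C_J^{-1})_{jk}\,\xi_k\,e^{i(\alpha_k-\alpha_j)}\Big],
$$

where $\mathcal C_J\ge s_0$ is the covariance restricted to $J$. Along a line $Q_j=Q+sd_j$ with $|d_j|\le1$, the $r$th derivative of the exponent is at most $(2n)^r\|\xi\|^2/s_0$. Taking Gaussian moments, we obtain

$$
|\partial_s^rc_J|\le C_rn^{2r+1}. \tag{11}
$$

On the fixed interval $|s|\le Q_*-|Q|$, the Landau–Kolmogorov inequality for supremum norms reads

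$$
\|F^{(r)}\|\le C_r\big(\|F\|+\|F\|^{1/2}\|F^{(2r)}\|^{1/2}\big).
$$

Combined with (10) and (11), it shows that every derivative $\partial_s^rc_J$ decays faster than any power of $n$. Mixed second derivatives follow by polarization.

The series $e=\sum_{n\ge1}c_{[1,n]}$ can therefore be differentiated term by term to any order. Likewise $\chi_{ij}=-\sum_J\partial_{Q_i}\partial_{Q_j}c_J$, where only intervals longer than $|i-j|$ contribute. Summing over $j$ and using translation invariance gives $-e''$, which completes (ii).

***Absence of a Mott glass.*** Consider the second difference

$$
\Delta_hE=2E(Q)-E(Q+h)-E(Q-h),
$$

which is nonnegative for every chain. We take $h>0$ small and $\ell=\lceil\ln(2/h)\rceil$.

Let $W$ be a window of $2\ell+2$ sites with closed ends, and set $Y=\min_{N\ne0}E_N(W)-E_0(W)$, evaluated at $Q$. We call $W$ *resonant* if its first and last $\ell$ sites form barriers $B_1$ and $B_2$, and $|Y|\le h$. The two central sites then act as a quantum dot. By winding the phase of $\xi$ through the dot, we show in SM Sec. II C that

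$$
P(W\text{ resonant})\ge c\,h\,e^{-C\lambda_{2\ell+2}}=h^{1+o(1)}. \tag{12}
$$

In a resonant window, the lowest line $E_N(Q)$ lies within $h$ of another line whose slope differs by at least $2\pi$. Therefore $\Delta_hE(W)\ge2\pi h-h\ge5h$.

Now let a chain $I$ contain $W$. Applying (5) twice gives

$$
\big|E(I)-E(I_-)-E(W)-E(I_+)+E(B_1)+E(B_2)\big|\le2e^{-\ell}. \tag{13}
$$

Here $I_-$ is the part of $I$ up to the end of $B_1$, $I_+$ is the part starting with $B_2$, and all new ends are closed. By neutrality, $E(B_1)$ and $E(B_2)$ do not depend on $Q$. Since $\Delta_hE(I_-)\ge0$,

$$
\Delta_hE(I)\ge\Delta_hE(I_+)+5h-8e^{-\ell}\ge\Delta_hE(I_+)+h .
$$

We tile the chain with windows and iterate, so that each resonant window contributes at least $h$. Averaging and letting $L\to\infty$ yields

$$
\Delta_he\ge\frac{h\,P(W\text{ resonant})}{2\ell+2}\ge h^{2+o(1)}. \tag{14}
$$

On the other hand, (ii) implies $\Delta_he=-e''(Q)h^2+O(h^4)$. This is compatible with (14) only if $e''(Q)<0$, which proves (iii).

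***The continuum limit at $K=1$.*** The argument above uses large local values of $\xi$ and gives no useful numerical bound on $\kappa$. The free-fermion point provides an independent check without a lattice.

At $K=1$, Eq. (1) describes Dirac fermions with a complex mass proportional to $\xi$ [14,15]. We set $v=1$ and absorb the proportionality constant into $\xi$. Suppose that the white-noise strength $D_{\rm SR}$ is positive and that the long-range part has a finite variance $\xi_{\rm rms}^2$. We show in SM Sec. III that the density satisfies

$$
\frac{\rho(\mu)-\rho(0)}\mu\ge\frac{\kappa_0}3\,e^{-(\pi+4)r-2r^2},\qquad r=\frac{|\mu|+\xi_{\rm rms}}{D_{\rm SR}}, \tag{15}
$$

where $\kappa_0=1/\pi$ is the clean compressibility. The bound does not depend on $\sigma$. A weak long-range component thus leaves $\kappa$ of order $\kappa_0$, whereas the FRG predicts $\kappa=0$ as soon as $\sigma<\sigma_c$.

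***Conclusion.*** A backscattering spectrum that diverges at $q=0$ makes the chain (2) a Bose glass for every $K$. The compressibility does not vanish below $\sigma_c$, and no superfluid appears above $K_c$. This is consistent with the incompressible solution found in Ref. [5] for $\sigma=-1$ and $D_{\rm SR}=0$. There $\xi$ is uniform in space, so its phase cannot wind and no dot can form. That solution does not extend to $\sigma>-1$.

The result has limits. It concerns $L\to\infty$, and at weak disorder barriers are very far apart, so the FRG may still describe intermediate scales. The general proof also uses the lattice cutoff and the unbounded Gaussian tails. For $K<2$ any small uniform $\xi$ opens a gap, and we expect these two features to be inessential, but we have not proved it. For $K>2$, statement (i) may depend on them. We have not determined the low-frequency conductivity.

---

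## Supplemental Material

We first derive the three properties of a barrier. We then estimate the probabilities of barriers and of resonant dots, and finally treat the continuum model at $K=1$.

### I. Path-integral analysis of a barrier

#### A. Local energy bounds

Let $\mathcal X$ be the space of configurations $(\phi,u)$, with all values of $N$ included. For a set $\Gamma$ of bonds, let $\mathcal X_\Gamma$ be the quotient in which $u_j$ is retained only modulo $2\pi$ for $j\in\Gamma$.

Choose a smooth function $F$, equal to 1 for $|u|\le\pi/2$ and to 0 for $|u|\ge3\pi/2$, with $\sum_nF(u+2\pi n)^2=1$. Define the periodic potential

$$
U_j^{\rm p}(u)=\sum_{n\in\mathbb Z}\big[F^2U_j+g^2F'^2\big](u+2\pi n). \tag{S1}
$$

It is bounded by a constant that depends only on $K$, and it equals $U_j$ on $[-\pi/2,\pi/2]$. Let $H_\Gamma$ be $H$ with $U_j$ replaced by $U_j^{\rm p}$ on $\Gamma$.

For a normalized state $\psi$ on $\mathcal X_\Gamma$, the state $\psi\prod_{j\in\Gamma}F(u_j)$ is normalized on $\mathcal X$. Its energy is at most $\langle\psi|H_\Gamma|\psi\rangle$, because $|\nabla u_j|^2\le2$ and the cross terms vanish by $\sum_nFF'=0$. Therefore

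$$
H_\Gamma\ge E\quad\text{on }\mathcal X_\Gamma. \tag{S2}
$$

Taking $\Gamma$ to contain all bonds, and using $U_j\ge-\pi^2/2$ for the lower bound, gives $|E|\le CL+\sum_j|\xi_j|$.

We also use the following fact. If a nonnegative kernel on $\mathcal X$ is invariant under the shifts $u_j\to u_j+2\pi$ for $j\in\Gamma$, its operator norm is at most that of the kernel it induces on $\mathcal X_\Gamma$. This follows from the Cauchy–Schwarz inequality applied to the sum over shifts.

#### B. Peierls estimate

Consider two chains that share a barrier $B=\{1,\dots,\ell\}$, including the $Q_j$ on its internal bonds. Choose nonnegative ground states $\psi$ and $\psi'$, and set $\Psi=\psi\otimes\psi'$. The Feynman–Kac representation of $\langle\Psi|e^{-T(H+H'-E-E')}|\Psi\rangle=1$ defines a probability measure $\mathbb P$ on pairs of continuous paths.

We divide $[0,T]$ into $M$ slabs of duration $\tau_0\ge1$. The *cell* $(j,t)$ is the bond $(j,j+1)$ during slab $t$. With $\delta\le(\pi-Q_*)/4$, we use the following terms.

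- A site is *wild* in a slab if $\phi_j$ or $\phi_j'$ leaves $(-\delta,\delta)$, or if the two never coincide during the slab.
- A cell is *flat* if its four angles stay in $(-\delta,\delta)$ and $|u_j|,|u_j'|<2\delta$ throughout.
- The bond weight of a cell is $w=\exp\{-\int d\tau\,[U_j(u_j)+U_j(u_j')]\}$. In a flat cell $w_0\le w\le1/w_0$, where $w_0=e^{-16\delta\tau_0}$. Given the paths, we declare each flat cell *cut*, independently, with probability $w_0/w$. This amounts to writing $w=w_0+(w-w_0)$, so a cut cell carries the constant weight $w_0$.
- A cell is *good* if it is cut and neither of its sites is wild. Otherwise it is *bad*.

We claim that $\tau_0$, $\delta$ and $m$ can be chosen so that any $n$ given cells satisfy

$$
\mathbb P(\text{all }n\text{ cells are bad})\le p^n,\qquad p=1/60. \tag{S3}
$$

A bad cell has one of five defects. Its left site may be wild, or its right site. Both sites may stay near 0 while $u_j$, or $u_j'$, stays near a nonzero multiple of $2\pi$ (a soliton). Finally, it may be flat but not cut.

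Among $n$ bad cells, at least $n/5$ share a defect. Suppose that a given defect occurs in $k$ given cells with probability at most $p_0^k$, where $p_0=(p/10)^5$. Then the left side of (S3) is at most $5\cdot2^np_0^{n/5}\le p^n$.

It remains to establish the bound $p_0^k$ for each defect. For conditions imposed on the paths slab by slab, the probability is $\langle\Psi|\mathcal K_1\cdots\mathcal K_M|\Psi\rangle\le\prod_t\|\mathcal K_t\|$. Here $\mathcal K_t$ is the kernel of $e^{-\tau_0(H+H'-E-E')}$ restricted to the paths allowed in slab $t$.

*Solitons.* If $u=\bar u+2\pi n$ with $|\bar u|<2\delta$ and $n\ne0$, then

$$
U_j(u)-U_j^{\rm p}(u)=2\pi n(\pi n+\bar u-Q_j)\ge\pi(\pi-Q_*).
$$

The kernel of one chain with solitons on $\Gamma$ is thus bounded pointwise by $e^{-\pi(\pi-Q_*)\tau_0|\Gamma|}$ times the kernel of $e^{-\tau_0(H_\Gamma-E)}$. The latter has norm at most 1 by (S2). We fix $\tau_0$ so that $e^{-\pi(\pi-Q_*)\tau_0}\le p_0$.

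*Uncut cells.* Given the paths, flat cells fail to be cut independently, each with probability at most $1-w_0^2\le32\delta\tau_0$. We fix $\delta$ so that this is at most $p_0$.

*Wild sites.* Let $\Sigma$ be the set of sites required to be wild in a slab. Let $\Gamma$ be the set of bonds touching $\Sigma$, so that $|\Gamma|\le2|\Sigma|$. Deleting the potentials on $\Gamma$ gives a Hamiltonian on $\mathcal X_\Gamma$ whose ground-state energy is at least $E-C|\Gamma|$, by (S2). The deleted Feynman–Kac factors are at most $e^{\pi^2\tau_0|\Gamma|/2}$. After this deletion in both chains, the sites of $\Sigma$ decouple, and

$$
\|\mathcal K_t\|\le\prod_{j\in\Sigma}e^{C\tau_0}\|k_j\|. \tag{S4}
$$

Here $k_j$ is the kernel of $e^{-\tau_0(h_j-\varepsilon_0)}\otimes e^{-\tau_0(h_j-\varepsilon_0)}$ restricted to wild paths. The operator $h_j$ is the single-site term of (2), and $\varepsilon_0<\varepsilon_1$ are its lowest levels. Let $h_j^D$ be its Dirichlet restriction to $(-\delta,\delta)$. Then

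$$
\|k_j\|\le2\big\|e^{-\tau_0(h_j-\varepsilon_0)}-e^{-\tau_0(h_j^D-\varepsilon_0)}\big\|+e^{-\tau_0(\varepsilon_1-\varepsilon_0)}. \tag{S5}
$$

The first term accounts for paths that leave the interval. The second accounts for two paths that stay inside without meeting. These propagate as two free fermions, whose energy is at least $\varepsilon_0+\varepsilon_1$.

As $|\xi_j|\to\infty$, the standard asymptotics of the Mathieu operator give $\varepsilon_0=-|\xi_j|+O(|\xi_j|^{1/2})$ and $\varepsilon_1-\varepsilon_0\sim g|\xi_j|^{1/2}$. The ground state therefore has weight $O(|\xi_j|^{-1/2})$ at distance greater than $\delta/4$ from $\arg\xi_j$. Multiplying it by a smooth cutoff shows that the lowest level of $h_j^D$ is $\varepsilon_0+O(|\xi_j|^{-1/2})$. All other levels of both operators are at least $\varepsilon_1$.

Both semigroups in (S5) thus approach, in norm, the projector on the ground state of $h_j$. Hence $\|k_j\|\to0$, uniformly for $|\arg\xi_j|\le\delta/2$. We fix $m$ so that $e^{C\tau_0}\|k_j\|\le p_0$ whenever $|\xi_j|\ge m$. This proves (S3).

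Now take $M=\lceil e^\ell\rceil$. Let $\mathcal G$ be the event that the corner cells $(1,1)$ and $(1,M)$ are joined by a path of good cells sharing edges.

If $\mathcal G$ fails, planar duality provides a self-avoiding path of bad cells, connected through edges or corners. It runs from some cell $(1,t)$ to the bottom, top or right side of the rectangle, and so has at least $\min(t,M+1-t,\ell-1)$ cells. There are at most $8^{r-1}$ such paths with $r$ cells and a given starting cell. Since $8p<e^{-2}$ and $\ell\ge3$,

$$
1-\mathbb P(\mathcal G)\le\frac18\Big[2\sum_{r\ge1}(8p)^r+M(8p)^{\ell-1}\Big]<\frac14. \tag{S6}
$$

#### C. Decoupling

Let the two chains be $\mathsf LB\mathsf R$ and $\mathsf L'B\mathsf R'$. On $\mathcal G$, select the first self-avoiding good path between the two corners, in some fixed ordering. Draw a simple curve through its cells from $\tau=0$ to $\tau=T$. When the curve passes between neighboring bonds, let it cross their common site at the first time in that slab at which $\phi_j=\phi_j'$. Such a time exists because the site is not wild.

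Exchange the two copies everywhere to the right of the curve, including the environments $\mathsf R$ and $\mathsf R'$. In the cells of the path, define the new $u_j$ and $u_j'$ as the differences of the new angles, taken in $(-2\delta,2\delta)$. The angles remain continuous because the copies agree at each crossing. The bond variables remain continuous because the cells of the path are flat. We thus obtain paths of the chains $\mathsf LB\mathsf R'$ and $\mathsf L'B\mathsf R$. This map has three properties.

1. It preserves the cut cells, the wild sites and the meeting times. It therefore preserves the curve, and is injective.
2. It preserves the reference Wiener measure. Indeed, once the sets of cut cells and wild sites are fixed, it exchanges two independent Brownian motions at prescribed stopping times at which they coincide, and the strong Markov property applies.
3. It preserves the weight. The site potentials on $B$ are the same in both copies. A cell off the path lies entirely on one side of the curve, and each cell on the path has the constant weight $w_0$.

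At $\tau=0$ and $\tau=T$ the curve lies between sites 1 and 2. At both times the map therefore acts as the same volume-preserving injection $\mathcal S$, defined on the set $\Omega$ of configurations in which that bond is flat.

Let $\tilde\Psi$ be the image of $\Psi1_\Omega$ under $\mathcal S$, so that $\|\tilde\Psi\|\le1$. Let $\tilde H$ be the total Hamiltonian of the exchanged chains, and $\tilde E$ its ground-state energy. All weights are nonnegative, so

$$
\tfrac34e^{-T(E+E')}\le\langle\tilde\Psi|e^{-T\tilde H}|\tilde\Psi\rangle\le e^{-T\tilde E}. \tag{S7}
$$

Hence $\tilde E\le E+E'+T^{-1}\ln(4/3)$, with $T\ge e^\ell$. Reversing the roles of the two pairs of chains gives Eq. (5).

#### D. Neutrality and response to a twist

We now take two copies of the same chain, and lift $\phi$ to a real field with $\phi_{j+1}-\phi_j=u_j$. A flat cell has a well-defined *height*, the integer nearest to $\phi_j/2\pi$. Flat cells that share an edge have the same height.

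Consider a barrier with closed ends, and a ground state of charge $N$. The proof of (S3) applies equally to the two end bonds, since frozen sites are never wild. If no good path joins the left and right sides, a bad path joins the bottom to the top. This has probability at most $(\ell+1)(8p)^M<1$. With positive probability, the two frozen sites therefore have equal heights. Their height difference is $N$, so $N=0$.

On a ring, the twist means that the wave function acquires a factor $e^{i\Phi}$ when all $\phi_j$ increase by $2\pi$. We work in the sector $N$ of the untwisted ground state $\psi$. Let $n_1$ be the integer nearest to $\phi_1/2\pi$. The state $\psi e^{i\Phi n_1}$ obeys the twisted condition, and $n_1(T)=n_1(0)$ on $\mathcal G$. Hence

$$
e^{-T[E(\Phi)-E(0)]}\ge\big\langle\cos\{\Phi[n_1(T)-n_1(0)]\}\big\rangle_{\mathbb P}\ge\tfrac34-\tfrac14=\tfrac12 .
$$

This gives the upper bound in Eq. (6). The lower bound is the diamagnetic inequality.

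### II. Statistics of rare regions

#### A. Decomposition of the disorder

Divide the lattice into blocks $b$ of $\ell$ sites, with indicator vectors $1_b$. The Fourier transform of $\sum_bc_b1_b$ has modulus $|\hat c(\ell q)|\,|\sin(\ell q/2)/\sin(q/2)|$.

On the shell $\pi(k-1)/\ell\le|q|\le\pi k/\ell$, the second factor is at most $2\ell/k$, and $\ell q$ covers the circle once. Summing over shells,

$$
\int_{-\pi}^\pi\frac{dq}{2\pi}\frac{|\sum_bc_b\hat1_b(q)|^2}{S(q)}\le\ell\epsilon_\ell\sum_b|c_b|^2,\qquad
\epsilon_\ell=\sum_{k=1}^\ell\frac4{k^2}\sup_{|q|\le\pi k/\ell}\frac1{S(q)}. \tag{S8}
$$

Condition (3) gives $\epsilon_\ell\to0$ by dominated convergence, and $\ell\epsilon_\ell\ge c\ell^{1-\nu}\to\infty$. For $-1<\sigma<0$ we have $\epsilon_\ell\le C\ell^\sigma$, since $\sum_kk^{-2-\sigma}$ converges. Thus

$$
\lambda_\ell=\ell\epsilon_\ell\ln(1/\epsilon_\ell)
$$

has the properties stated after Eq. (7).

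By the Cauchy–Schwarz inequality, (S8) implies $\mathcal C\ge(\ell\epsilon_\ell)^{-1}\sum_b1_b1_b^\dagger$. We also have $\mathcal C\ge s_0$. Averaging these two inequalities allows us to write

$$
\xi_j=\zeta_j+x_j+y_{b(j)},\qquad\overline{|x_j|^2}=\frac{s_0}2,\qquad\overline{|y_b|^2}=\frac1{2\ell\epsilon_\ell}. \tag{S9}
$$

The $x_j$, the $y_b$ and the field $\zeta$ are mutually independent, centered and complex Gaussian. The covariance of $\zeta$ is at most $\mathcal C$. Given $\zeta$, different blocks are independent.

#### B. Barriers

Set $R^2=C_2\ln(1/\epsilon_\ell)$ and $X_b=\sum_{j\in b}(|\zeta_j|-R)_+^2$. For $C_2$ large enough and $\ell$ large, Gaussian tail bounds give $P(|x_j|>R)\le\epsilon_\ell$ and $\overline{X_b}\le\ell\epsilon_\ell$.

Choose $C_1\ge\max[m+2,\,2/\sin(\delta/4)]$. The block $b$ is then a barrier whenever

$$
C_1R\le|y_b|\le2C_1R,\qquad|\arg y_b|\le\delta/4,\qquad|\zeta_j+x_j|\le2R\quad(j\in b). \tag{S10}
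$$

The conditions on $y_b$ have probability at least $e^{-C\lambda_\ell}$.

The allowed region for $x_j$ contains a disk of radius $R$ whose center lies at distance $d=(|\zeta_j|-R)_+$ from the origin. Shifting the Gaussian and using the symmetry of the disk, its probability is at least $(1-\epsilon_\ell)e^{-2d^2/s_0}$. Therefore

$$
P\big(\text{(S10) holds}\,\big|\,\zeta\big)\ge e^{-C(\lambda_\ell+X_b)}. \tag{S11}
$$

Consider $n$ blocks within $L$ sites. The covariance restricted to these sites satisfies $\|\mathcal C_L\|\le CL^\nu$. To see this, split the momentum integral at $|q|=1/L$, and note that the squared Fourier transform of a unit vector is at most $L$.

Gaussian concentration states that a 1-Lipschitz function of $\zeta$ exceeds its mean by $t$ with probability at most $e^{-t^2/\|\mathcal C_L\|}$. We apply this to $(\sum_bX_b)^{1/2}$ with $t=\sqrt n$. Outside an event of probability $\exp(-cnL^{-\nu})$, we then have $n^{-1}\sum_bX_b\le C\lambda_\ell$.

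For such $\zeta$, Jensen's inequality shows that the probabilities (S11) add up to at least $ne^{-C\lambda_\ell}$. Conditional independence of the blocks gives Eq. (7).

#### C. Resonant dots

Fix any two barriers $B_1$ and $B_2$, and let $z\in\mathbb C^2$ be the disorder on the two sites between them. Every $E_N$ is 1-Lipschitz in each $\xi_j$. Hence $Y(z)$ is Lipschitz, with a constant independent of $\ell$ and of the barriers.

Choose $m_1>0$ so large that the unit disk around it lies in the sector (4). For $Q\ge0$, set

$$
z^0=(m_1,m_1),\qquad z^1=(m_1e^{2\pi i/3},\,m_1e^{4\pi i/3}).
$$

For $Q<0$, the phases are reversed here and below.

If $|z-z^0|\le1$, the whole window is a barrier. Its ground state has $N=0$, so $Y>0$.

If $|z-z^1|\le1$, we apply (8) with $\alpha=0$ to the left of the dot, $\alpha=2\pi/3$ and $4\pi/3$ on the dot, and $\alpha=2\pi$ to its right. The window again becomes a barrier. Three of its bonds carry $Q-2\pi/3$, which lies in $[-Q_*,Q_*]$, so neutrality applies. The substitution shifts the charge by one unit. The original ground state therefore has $N\neq0$, and $Y<0$.

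Consider the segments from $z^0+z_\perp$ to $z^1+z_\perp$, where $|z_\perp|\le1$ and $z_\perp$ is orthogonal to $z^1-z^0$ in $\mathbb R^4$. Each contains a zero of $Y$, and hence an interval of length $ch$ on which $|Y|\le h$. By Fubini's theorem, the set $\{|Y|\le h\}$ has volume at least $ch$ inside a fixed bounded region.

We now use (S9) with the entire window as a single block $b$, and write $\lambda=\lambda_{2\ell+2}$. We impose (S10) except on the two central sites, which makes $B_1$ and $B_2$ barriers. Given all other variables, the two remaining $x_j$ give $z$ a Gaussian density. On the bounded region, this density is at least $e^{-C(R^2+X_b)}$. Since $R^2\le C\lambda$,

$$
P(W\text{ resonant}\,|\,\zeta)\ge c\,h\,e^{-C(\lambda+X_b)}. \tag{S12}
$$

Averaging over $\zeta$ with Jensen's inequality gives Eq. (12).

### III. The continuum limit at $K=1$

Write the Dirac mass as $\xi=\xi_{\rm SR}+\xi_{\rm LR}$, where $\xi_{\rm SR}$ is complex white noise of strength $D=D_{\rm SR}$. At energy $\varepsilon$, the relative phase $\vartheta$ of the two spinor components obeys $\vartheta'=2\varepsilon-2{\rm Re}(\xi e^{-i\vartheta})$. Given $\xi_{\rm LR}$, this is the diffusion

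$$
d\vartheta=b(x,\vartheta)\,dx+\sqrt{2D}\,dW,\qquad|b|\le2n(x),\qquad n(x)=|\varepsilon|+|\xi_{\rm LR}(x)|. \tag{S13}
$$

The Itô and Stratonovich forms coincide, because the noise is isotropic in the complex plane.

Up to an error of order one, the number of levels in an energy interval equals the change of $\vartheta(L)/2\pi$ across that interval. Moreover,

$$
\partial_\varepsilon\vartheta(L)=2\int_0^Ldy\,\frac{\partial\vartheta(L)}{\partial\vartheta(y)}.
$$

Given $\xi_{\rm LR}$, the flow from $y$ to $L$ is independent of $\vartheta(y)$. Its derivative is positive and integrates to $2\pi$ around the circle. The conditional mean of the integrand is therefore at least $2\pi\min_\vartheta p_y(\vartheta)$, where $p_y$ is the conditional density of $\vartheta(y)$ modulo $2\pi$.

We bound $p_y$ from below by the transition density over the preceding length $l=2/D$. Without drift, the density for a displacement of at most $\pi$ is at least $p^0=(8\pi)^{-1/2}e^{-\pi^2/8}$. By Girsanov's formula, the drift multiplies this by the Brownian-bridge average of

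$$
\exp\Big[\frac1{2D}\int b\,d\vartheta-\frac1{4D}\int b^2dx\Big].
$$

The drift of the bridge at position $x\in[0,l]$ has mean modulus at most $\pi/l+\sqrt{2D/(l-x)}$. Jensen's inequality then gives

$$
\ln\frac{\min p_y}{p^0}\ge-\frac1D\int_0^ldx\;n\,\Big[\frac\pi l+\sqrt{\frac{2D}{l-x}}+n\Big], \tag{S14}
$$

where $n$ is evaluated at $y-l+x$.

For $|\varepsilon|\le|\mu|$ we have $\overline{n^2}\le r^2D^2$, so the average of the right side is at least $-(\pi+4)r-2r^2$. Also $2\pi p^0=\sqrt{\pi/2}\,e^{-\pi^2/8}>1/3$. A second use of Jensen's inequality, followed by integration over $\varepsilon$ between 0 and $\mu$, gives Eq. (15).
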